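\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float,algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Distributed Approximate Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the bounded-error complexity of $c$-coloring $\chi$-chromatic graphs in the $\LOCAL$ model. For constants $c$ and $\chi$ with $\alpha=\lfloor (c-1)/(\chi-1)\rfloor\geq 2$, we give an algorithm that is always correct and takes $O(n^{1/\alpha})$ rounds in expectation. This matches the $\Omega(n^{1/\alpha})$ lower bound of Coiteux-Roy et al.~[STOC 2024], which also holds for quantum algorithms. For example, $3$-coloring a bipartite graph with constant error probability takes $\Theta(\sqrt n)$ rounds, with or without quantum communication.

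We also give a deterministic algorithm that takes $O(n^{1/\alpha}(\log^* n)^{1-1/\alpha})$ rounds. The bounds of Coiteux-Roy et al.\ were $O(n^{1/\alpha}\log^{2-1/\alpha}n)$ with randomness and $O(n^{1/\alpha}\log^{3-1/\alpha}n)\cdot\poly(\log\log n)$ without.

Both results come from a new construction of network decompositions that have a constant number $k$ of colors and the optimal weak diameter $O(n^{1/k})$.
\end{abstract}

\section{Introduction}

We work in the $\LOCAL$ model~\cite{Lin92}. The input graph $G=(V,E)$ is also the communication network. Its vertices exchange messages with their neighbors in synchronous rounds, and neither the message size nor the local computation is restricted. Every vertex knows $n=|V|$ and has a distinct identifier of $O(\log n)$ bits.

In a randomized algorithm, each vertex also has private random bits. A \emph{Las Vegas} algorithm never produces a wrong output, but its vertices may decide at different times, and they keep relaying messages after deciding. Its round complexity is the random time at which the last vertex decides.

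We study the following problem.

\begin{definition}[Approximate coloring]
Let $c\geq\chi\geq 2$ be integers. Given a graph $G$ of chromatic number $\chi$, each vertex must output one of $c$ colors so that adjacent vertices output different colors.
\end{definition}

A solution exists by assumption, and it can be found in $O(n)$ rounds by collecting the whole graph. The question is how much time the $c-\chi$ spare colors can save. The answer depends on $c$ and $\chi$ through the parameter
\[
\alpha:=\left\lfloor \frac{c-1}{\chi-1}\right\rfloor .
\]
The first nontrivial case is $3$-coloring bipartite graphs, where $\alpha=2$.

\subsection{Network Decompositions and Sparse Partitions}

The \emph{weak diameter} of a set $C\subseteq V$ is the largest distance in $G$ between two of its vertices. We use two kinds of partitions into sets of small weak diameter, which we call clusters.

\begin{definition}[Network decomposition~\cite{AGLP89,LS93}]
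A $(k,D)$ network decomposition with separation $d$ is a partition of $V$ into clusters of weak diameter at most $D$, each with a color from $\{1,\dots,k\}$, such that distinct clusters of the same color are at distance more than $d$.
\end{definition}

\begin{definition}[Sparse partition~\cite{JLN05}]
A $(k,D)$ sparse partition with radius $s$ is a partition of $V$ into clusters of weak diameter at most $D$ such that every ball of radius $s$ meets at most $k$ clusters.
\end{definition}

In both cases, each vertex must learn the name of its cluster, and the color if there is one. Given a $(k,D)$ network decomposition, the clusters can color themselves optimally in $O(D)$ rounds, and with a separate palette for each cluster color this yields a $k\chi$-coloring~\cite{Bar12}. If the separation is at least $3$, the palettes can share one color, so $k(\chi-1)+1$ colors suffice~\cite{CDG24}. Approximate coloring therefore calls for a decomposition with only $\alpha$ colors and the smallest possible diameter.

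\subsection{State of the Art for Approximate Coloring}

Kierstead, Szemer\'edi, and Trotter~\cite{KST84} proved that a graph is $(\alpha(\chi-1)+1)$-colorable if all its balls of radius $2\alpha\lceil n^{1/\alpha}\rceil$ are $\chi$-colorable. Bogdanov~\cite{Bog13} showed that the order $n^{1/\alpha}$ of this radius is best possible. Using his graphs, Coiteux-Roy et al.~\cite{CDG24} proved the following lower bound. It holds in the non-signaling model~\cite{GKM09,AF14}, which includes deterministic, randomized, and quantum $\LOCAL$ algorithms.

\begin{theorem}[\cite{CDG24}]\label{thm:lower}
Fix $c$ and $\chi$ with $\alpha\geq2$, and fix $0<\eps<(\alpha-1)/\alpha$. A non-signaling algorithm that $c$-colors every $n$-vertex graph of chromatic number $\chi$ with probability more than $\eps$ needs $\Omega(n^{1/\alpha})$ rounds.
\end{theorem}

The same paper gives the best upper bounds known to us:
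\begin{itemize}
\item $O(n^{1/\alpha}\log^{2-1/\alpha}n)$ rounds with probability $1-1/\poly(n)$;
\item $O(n^{1/\alpha}\log^{3-1/\alpha}n)\cdot\poly(\log\log n)$ rounds deterministically.
\end{itemize}
This left the complexity open by a polylogarithmic factor, and with it the possibility of a polylogarithmic quantum speedup.

These algorithms repeatedly apply a \emph{low-diameter decomposition}, which deletes an $\eps$ fraction of the vertices and splits the rest into non-adjacent clusters. The exponents above can be lowered. For instance, $\alpha$ independent runs of the algorithm of~\cite{EN16}, with $\eps=\Theta(n^{-1/\alpha})$, cluster every vertex at least once with constant probability, and they take $O(n^{1/\alpha}\log n)$ rounds. One logarithm is inherent in this approach, however. On subdivided expanders, deleting an $\eps$ fraction of the vertices leaves a cluster of diameter $\Omega(\log(\eps n)/\eps)$.

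\subsection{Our Contribution}

We remove the logarithms. Throughout the paper, hidden constants may depend on the fixed parameters $\alpha,k,d,s$.

\begin{theorem}[Network decompositions]\label{thm:nd}
Fix integers $k\geq2$ and $d\geq1$. A $(k,O(n^{1/k}))$ network decomposition with separation $d$ can be computed in the $\LOCAL$ model
\begin{enumerate}
\item[(a)] by a Las Vegas algorithm that, for every $x\geq0$, finishes in $O((1+x)n^{1/k})$ rounds with probability at least $1-e^{-x}$, and hence takes $O(n^{1/k})$ rounds in expectation;
\item[(b)] by a deterministic algorithm in $O(n^{1/k}(\log^* n)^{1-1/k})$ rounds.
\end{enumerate}
\end{theorem}

\begin{theorem}[Approximate coloring]\label{thm:coloring}
Fix an integer $\alpha\geq2$. Every graph $G$ can be properly colored with $\alpha(\chi(G)-1)+1$ colors within each of the two bounds of Theorem~\ref{thm:nd} for $k=\alpha$. The vertices do not need to know $\chi(G)$.
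\end{theorem}

Together with Theorem~\ref{thm:lower}, this settles the bounded-error complexity of the problem.

\begin{corollary}[Tight bound]\label{cor:tight}
Fix $c$ and $\chi$ with $\alpha\geq2$, and fix $0<p<1$. The complexity of $c$-coloring $\chi$-chromatic graphs with success probability $p$ is $\Theta(n^{1/\alpha})$ in the randomized $\LOCAL$, quantum $\LOCAL$, and non-signaling models. The optimal expected round complexity of a Las Vegas algorithm is also $\Theta(n^{1/\alpha})$.
\end{corollary}

Thus bounded-error quantum algorithms gain at most a constant factor for this problem. We do not close the gap completely for deterministic algorithms, or for algorithms that must stop at a fixed time with error $1/\poly(n)$. For these, our upper bound exceeds the lower bound by a factor $(\log^* n)^{1-1/\alpha}$.

\subsection{Our Method}

We first compute a sparse partition, and then convert it into a network decomposition and a coloring. The partition is built by carving balls out of the graph. A carving \emph{cuts} each remaining vertex in a thin shell around its ball. If no vertex is cut $k$ times, then no small ball meets more than $k$ clusters. We do not try to bound the total number of cut vertices, and this is how we avoid the lower bound for low-diameter decompositions.

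\paragraph{Weights.}
At scale $\rho$, a remaining vertex that has been cut $h$ times has weight $\rho^h$. Suppose that a ball of radius $C\rho$ has weight $O(\rho^k)$, where $C$ is a large constant. One of its $\Omega(C\rho)$ shells has weight $O(\rho^{k-1}/C)$. Cutting this shell multiplies its weight by $\rho$, and the result is still far below $\rho^k$. A vertex with $k$ cuts would weigh $\rho^k$ by itself, so no such vertex is created.

\paragraph{Phases.}
We start at scale $\rho\approx n^{1/k}$ and divide $\rho$ by a constant in each phase. A phase carves only around \emph{heavy} vertices, whose balls of radius $C\rho$ weigh at least $\rho^k$. The previous phase guarantees that a much larger ball around such a vertex weighs $O(\rho^k)$. So only $O(1)$ carvings of a phase affect any one place, and the guarantee passes to the next scale. A subdivided expander with small balls is simply left for a later phase, when cuts are cheaper.

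\paragraph{Choosing the centers.}
Each carving removes more weight than it adds, so the total weight never exceeds $n$. It follows that phase $i$ has only $2^{O(i)}$ disjoint heavy balls. Random sampling handles all of them in $O(i)$ expected iterations. An iteration costs $O(\rho)$ rounds and $\rho$ decreases geometrically, so the total is $O(n^{1/k})$. For the deterministic bound, we show that the conflict graph of the heavy vertices has polynomial growth, which allows us to use the maximal independent set algorithm of Schneider and Wattenhofer~\cite{SW10}.

\subsection{Additional Related Work}

Chang and Li~\cite{CL23} carve balls in phases with shrinking radii and geometrically decreasing volume thresholds. Each center cuts at its thinnest layer, and the volume bound left by one phase limits the overlap in the next. We use this technique, with volumes replaced by weights that change with the scale. Their goal is a low-diameter decomposition with high probability, and their running time has a factor $\log n$.

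The existence of our partitions is not new. It is a discrete form of Guth's theorem that small volume implies small Uryson width~\cite{Gut17}, whose proof also selects balls at varying scales. Papasoglu~\cite{Pap20} and Nabutovsky~\cite{Nab22} prove that theorem by repeatedly cutting along thin spheres, and our cut counts play the role of their nested separators. These proofs use globally minimal separators and do not directly give distributed algorithms. For graphs of polynomial growth, related decompositions appear in~\cite{Pap21,BY23}.

Earlier lower bounds for approximate coloring include those for trees~\cite{Lin92} and for $3$-coloring grids~\cite{BHK17}. Barenboim, Elkin, and Gavoille~\cite{BEG15} study the opposite end of the tradeoff, with constant diameter and polynomially many colors.

\subsection{Organization}

Section~\ref{sect:prelim} fixes the notation and states the one external algorithm that we use. Section~\ref{sect:partition} constructs sparse partitions. Section~\ref{sect:coloring} derives Theorems~\ref{thm:nd} and~\ref{thm:coloring} and Corollary~\ref{cor:tight}. Section~\ref{sect:conclusion} lists open questions.

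\section{Preliminaries}\label{sect:prelim}

\subsection{Notations}

Distances are always measured in the original graph $G$, even after vertices have been removed. We write $N^r(v)=\{u\in V:\dist(u,v)\leq r\}$, and $N^r(A)=\bigcup_{v\in A}N^r(v)$ for $A\subseteq V$. For a function $w$ on $V$, we write $w(A)=\sum_{v\in A}w(v)$. A set is \emph{$r$-separated} if any two of its vertices are at distance more than $r$.

\subsection{Graphs of Bounded Independence}

A graph has \emph{independence bounded by $f$} if, for every integer $x\geq1$, no $x$-hop neighborhood contains an independent set of more than $f(x)$ vertices.

\begin{theorem}[\cite{SW10}]\label{thm:sw}
For every fixed polynomial $f$, there is a deterministic $\LOCAL$ algorithm that computes a maximal independent set in $O(\log^* n)$ rounds in every graph with at most $n$ vertices, $O(\log n)$-bit identifiers, and independence bounded by $f$.
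\end{theorem}

Only our deterministic algorithm uses this theorem.

\section{Sparse Partitions}\label{sect:partition}

This section proves the following result.

\begin{theorem}\label{thm:partition}
Fix integers $k\geq2$ and $s\geq1$. A $(k,O(n^{1/k}))$ sparse partition with radius $s$ can be computed within each of the two bounds of Theorem~\ref{thm:nd}.
\end{theorem}

\subsection{The Algorithm}

Set $K:=32$ and $B:=2K^k$, and let $L\geq1$ be the smallest integer with $K^{kL}>n$. For $0\leq i\leq L$, define
\[
\rho_i:=K^{L-i},\qquad \theta_i:=\rho_i^k,\qquad q_i:=3B^2\rho_i,\qquad r_i:=2sq_i,\qquad M_i:=K^{ki}.
\]
Then $r_{i-1}=Kr_i$ and $\theta_{i-1}=K^k\theta_i$. By the choice of $L$,
\begin{equation}\label{eq:params}
n<\theta_0=M_i\theta_i
\qquad\text{and}\qquad
r_i=O(K^{-i}n^{1/k}).
\end{equation}

The \emph{state} of a vertex $v$ records whether it is \emph{active} or \emph{removed}, its \emph{cut count} $h(v)$, and its \emph{owner}, if it has one. Initially every vertex is active, has cut count $0$, and has no owner. The final clusters are the sets of vertices with the same owner.

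The algorithm has phases $i=1,\dots,L$. During phase $i$, the \emph{weight} of $v$ is
\[
w_i(v):=\begin{cases}\rho_i^{h(v)}&\text{if $v$ is active,}\\ 0&\text{if $v$ is removed.}\end{cases}
\]
Let $\mu_i$ and $\mu_i'$ be the function $w_i$ at the start and at the end of phase $i$. We treat the initial state as the end of an empty phase $0$, so $\mu'_0(v)=1$ for all $v$. Since $\rho_i\leq\rho_{i-1}$, we have
\begin{equation}\label{eq:base}
\mu_i(v)\leq\mu_{i-1}'(v)\qquad\text{for all } v\in V.
\end{equation}

\subsubsection{Ball-Growing-and-Carving}

A center looks at $q_i$ disjoint shells of width $2s$ and cuts the lightest one.

\begin{algorithm}[H]
\small
\caption{\textsc{Carve} for a center $u$ in phase $i$}
\begin{algorithmic}[1]
\STATE Among $t\in\{6r_i+2sj:0\leq j<q_i\}$, let $t_u$ be the smallest value that minimizes the current weight $w_i(N^{t+2s}(u)\setminus N^t(u))$. Set $S_u:=N^{t_u+2s}(u)\setminus N^{t_u}(u)$.
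\STATE Make $u$ the owner of every vertex in $N^{t_u+s}(u)$ that has no owner yet.
\STATE Remove all vertices in $N^{t_u}(u)$.
\STATE Increase $h(v)$ by one for every active $v\in S_u$.
\end{algorithmic}
\end{algorithm}

The procedure removes all of $N^{6r_i}(u)$, and it reads and changes only states in $N^{7r_i}(u)$.

\subsubsection{The Phases}

A vertex $v$ is \emph{heavy} in phase $i$ if it is active at the start of the phase and
\[
\mu_i(N^{r_i}(v))\geq\theta_i .
\]
This status is computed once and is not updated during the phase.

\begin{algorithm}[H]
\small
\caption{Phase $i$}
\begin{algorithmic}[1]
\STATE Determine the heavy vertices.
\WHILE{some heavy vertex is active}
\STATE Choose a $14r_i$-separated set of active heavy vertices as centers.
\STATE Run \textsc{Carve} for all chosen centers.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The carvings of one iteration work on disjoint balls, so we may analyze them as if they ran one after another. The loop condition is global. Lemmas~\ref{lem:lasvegas} and~\ref{lem:det} show how to implement the algorithm without testing it.

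\subsubsection{Choosing the Centers}

\paragraph{Randomized rule.}
In each iteration, every vertex $y$ draws a fresh uniform integer from $\{1,\dots,2B\theta_i\}$ and \emph{marks} itself if this integer is at most $\mu_i(y)$. Vertices removed earlier in the current phase take part as well. A marked vertex $y$ is \emph{isolated} if it is the only marked vertex in $N^{20r_i}(y)$. If $y$ is isolated and $N^{3r_i}(y)$ contains an active heavy vertex, then $y$ appoints the one with the smallest identifier as a center. Centers appointed by different isolated vertices are at distance more than $20r_i-6r_i=14r_i$.

\paragraph{Deterministic rule.}
The \emph{conflict graph} has the active heavy vertices as its vertices, and two of them are adjacent if their distance in $G$ is at most $14r_i$. The centers are a maximal independent set of this graph.

\subsection{Analysis}

Lemmas~\ref{lem:light}--\ref{lem:growth} hold for any choice of centers. Statements about the end of a phase assume that it terminates, which we prove afterwards for both rules.

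\begin{observation}\label{obs:packing}
If $X$ is a $2r_i$-separated set of heavy vertices of phase $i$, then $|X|\theta_i\leq\mu_i(N^{r_i}(X))$. The set of all centers of phase $i$ is such a set.
\end{observation}
\begin{proof}
The balls $N^{r_i}(u)$ for $u\in X$ are disjoint, and each has $\mu_i$-weight at least $\theta_i$. A center is active when it is chosen, so it lies outside $N^{6r_i}(u)$ for every earlier center $u$ of the phase.
\end{proof}

The next lemma is the main invariant.

\begin{lemma}\label{lem:light}
The following statements hold for every phase $1\leq i\leq L$.
\begin{enumerate}
\item[(i)] If $v$ is active at the start of the phase, then $\mu_i(N^{32r_i}(v))\leq B\theta_i$, and at most $B$ centers of the phase lie in $N^{14r_i}(v)$.
\item[(ii)] Just before a center $u$ carves, $\rho_i\,w_i(S_u)<\theta_i/B$. In particular, the carving increases the weight of any set by less than $\theta_i/B$.
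\item[(iii)] If $v$ is active at the end of the phase, then $\mu_i'(N^{r_i}(v))\leq2\theta_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (iii) holds for phase $0$, because $n<\theta_0$. We assume (iii) for phase $i-1$ and prove all three statements for phase $i$.

(i) Since $32r_i=r_{i-1}$, inequality \eqref{eq:base} gives
\[
\mu_i(N^{32r_i}(v))\leq\mu'_{i-1}(N^{r_{i-1}}(v))\leq2\theta_{i-1}=B\theta_i .
\]
The bound on the number of centers follows from Observation~\ref{obs:packing}.

(ii) We use induction on the carvings of the phase. An earlier carving can affect $N^{7r_i}(u)$ only if its center is in $N^{14r_i}(u)$. By (i), there are at most $B$ such centers, and by induction each added less than $\theta_i/B$. So the current weight of $N^{7r_i}(u)$ is at most $B\theta_i+\theta_i\leq2B\theta_i$. The $q_i$ candidate shells are disjoint subsets of this ball, and $S_u$ is the lightest. Hence
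\[
\rho_i\,w_i(S_u)\leq\rho_i\cdot\frac{2B\theta_i}{3B^2\rho_i}<\frac{\theta_i}{B}.
\]
The carving multiplies the weights in $S_u$ by $\rho_i$ and increases no other weight.

(iii) Such a vertex $v$ is not heavy, so $\mu_i(N^{r_i}(v))<\theta_i$. Only centers in $N^{8r_i}(v)$ affect $N^{r_i}(v)$. By (i) and (ii), they add at most $B\cdot\theta_i/B=\theta_i$ in total.
\end{proof}

\begin{lemma}\label{lem:correct}
At the end of phase $L$, every vertex has an owner, and the clusters form a $(k,14r_1)$ sparse partition with radius $s$.
\end{lemma}
\begin{proof}
We have $\rho_L=\theta_L=1$, so every vertex that is active at the start of phase $L$ is heavy. Thus every vertex is eventually removed, and removed vertices have owners. A vertex is removed by its own carving, so it is a center at most once. Its cluster is therefore contained in a ball of radius $7r_1$.

Next we bound the cut counts. Suppose that the carving of $u$ in phase $i$ raises $h(v)$ to the value $h$. By Lemma~\ref{lem:light}(ii),
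\[
\rho_i^h\leq\rho_i\,w_i(S_u)<\theta_i=\rho_i^k .
\]
This is impossible if $\rho_i=1$, and otherwise it implies $h\leq k-1$.

Finally, fix $v$, and let $u^*$ be the center that removes it. After this carving, every vertex of $N^s(v)$ has an owner. Let $u\neq u^*$ own a vertex of $N^s(v)$. Then $u$ carved before $u^*$, and $\dist(u,v)\leq t_u+2s$. Since $v$ remained active, we also have $\dist(u,v)>t_u$. So $v\in S_u$, and $u$ increased $h(v)$. Hence $N^s(v)$ meets at most $h(v)+1\leq k$ clusters.
\end{proof}

To bound the running time, we need to know how the heavy vertices are spread out. The first step is to charge the cost of each cut to the ball that its center removes.

\begin{lemma}\label{lem:charge}
For every phase $i$ and every $A\subseteq V$, we have $\mu_i'(A)\leq\mu_i(N^{8r_i}(A))$. Consequently, $\mu_i(V)\leq n$, and every $2r_i$-separated set of heavy vertices of phase $i$ has fewer than $M_i$ elements.
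\end{lemma}
\begin{proof}
Let $U$ be the set of centers $u$ of phase $i$ with $S_u\cap A\neq\emptyset$, and let $Y:=N^{r_i}(U)$. Then $Y\subseteq N^{8r_i}(A)$, and all of $Y$ is removed by the end of the phase. Observation~\ref{obs:packing} gives $\mu_i(Y)\geq|U|\theta_i$. By Lemma~\ref{lem:light}(ii),
\[
\mu_i'(A)=\mu_i'(A\setminus Y)\leq\mu_i(A\setminus Y)+|U|\theta_i
\leq\mu_i(A\setminus Y)+\mu_i(Y)\leq\mu_i(N^{8r_i}(A)).
\]
Taking $A=V$ and using \eqref{eq:base}, we see that the total weight at the start of a phase never exceeds its initial value $n$. The last claim follows from Observation~\ref{obs:packing} and $n<M_i\theta_i$.
\end{proof}

\begin{lemma}\label{lem:growth}
If $v$ is active at the start of phase $i$, then $\mu_i(N^{xr_i}(v))\leq2(2Kx)^k\theta_i$ for every $x\geq1$.
\end{lemma}
\begin{proof}
Let $m\geq1$ be the smallest integer with $K^m\geq2x$. Then $K^m<2Kx$, so it suffices to prove the bound $2K^{km}\theta_i$. If $m\geq i$, this follows from $\mu_i(V)\leq n<K^{ki}\theta_i$.

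Otherwise, let $j:=i-m\geq1$. Applying \eqref{eq:base} and Lemma~\ref{lem:charge} alternately, we obtain
\[
\mu_i(N^{xr_i}(v))\leq\mu_j'(N^{R}(v)),
\qquad\text{where}\quad
R:=xr_i+8\sum_{\ell=j+1}^{i-1}r_\ell\leq\frac{r_j}{2}+\frac{8r_j}{31}\leq r_j .
\]
The vertex $v$ is active at the end of phase $j$. By Lemma~\ref{lem:light}(iii), the right-hand side is at most $2\theta_j=2K^{km}\theta_i$.
\end{proof}

We now turn to the randomized rule. Let $\tau_i$ be the number of iterations of phase $i$.

\begin{lemma}\label{lem:iterations}
Under the randomized rule, for any outcome of the earlier phases and any integer $m\geq0$, we have $\Pr[\tau_i>m]\leq M_i\,e^{-m/(4B)}$.
\end{lemma}
\begin{proof}
Write $r=r_i$. Fix a maximal $2r$-separated set $Z$ of heavy vertices. Every heavy vertex is in $N^{2r}(Z)$, and $|Z|<M_i$ by Lemma~\ref{lem:charge}.

By Lemma~\ref{lem:light}(i), we have $\mu_i(y)\leq B\theta_i$ for all $y$. So $y$ is marked with probability $p(y)=\mu_i(y)/(2B\theta_i)$ in each iteration. For $z\in Z$, heaviness and Lemma~\ref{lem:light}(i) give
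\[
p(N^r(z))\geq\frac1{2B}
\qquad\text{and}\qquad
p(N^{21r}(z))\leq\frac12 .
\]
Call an iteration \emph{good for $z$} if exactly one vertex of $N^{21r}(z)$ is marked and this vertex lies in $N^r(z)$. Each iteration is good for $z$, independently of the others, with probability at least
\[
\sum_{y\in N^r(z)}p(y)\bigl(1-p(N^{21r}(z))\bigr)\geq\frac1{4B}.
\]

We claim that no heavy vertex of $N^{2r}(z)$ is active after an iteration that is good for $z$. Suppose that one is active when the iteration begins. The marked vertex $y\in N^r(z)$ is isolated, and it has this heavy vertex within distance $3r$. So it appoints a center $u\in N^{3r}(y)$. Then $\dist(u,z)\leq4r$, and the carving of $u$ removes $N^{6r}(u)\supseteq N^{2r}(z)$.

The phase is therefore over once each $z\in Z$ has had a good iteration. A union bound over $Z$ completes the proof.
\end{proof}

In particular, every phase terminates with probability $1$. The next lemma removes the need for global termination tests.

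\begin{lemma}\label{lem:lasvegas}
There is a Las Vegas algorithm in which every vertex outputs its final owner under the randomized rule within $\sum_{i=1}^L(30\tau_i+8)r_i$ rounds.
\end{lemma}
\begin{proof}
Fix the random integers of all vertices for all phases and iterations, and call the resulting execution the \emph{true run}. We may extend each of its phases by infinitely many iterations that do nothing.

The heavy vertices of phase $i$ can be found in $r_i$ rounds. One iteration takes $30r_i$ rounds. Indeed, a vertex can be affected only by a center within distance $7r_i$, this center is appointed from distance at most $3r_i$, and the appointment depends on information within a further distance $20r_i$.

For $\mathbf m=(m_1,\dots,m_L)\in\mathbb Z_{\geq0}^L$, let $\mathcal A_{\mathbf m}$ use the same random integers but run exactly $m_i$ iterations in phase $i$. At the end of phase $i$, each vertex spends $7r_i$ rounds checking for an active heavy vertex within distance $7r_i$, and it raises an \emph{alarm} if it finds one. Alarms are flooded in all later rounds. Phase $i$ of $\mathcal A_{\mathbf m}$ thus lasts $\ell_i:=(30m_i+8)r_i$ rounds.

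We claim that if $v$ has neither raised nor received an alarm by the end of phase $i$, then its state agrees with its state at the end of phase $i$ of the true run. This is clear for $i=0$. For $i\geq1$, no vertex of $N^{\ell_i}(v)$ had an alarm at the end of phase $i-1$. By induction, all these vertices started phase $i$ in their true states. So the two runs agree on the heavy vertices in $N^{7r_i}(v)$, and on the states in this ball after $m_i$ iterations. At that point the ball contains no active heavy vertex. Hence the later iterations of phase $i$ in the true run do not change the state of $v$, which proves the claim.

Now simulate all the algorithms $\mathcal A_{\mathbf m}$ at once by collecting larger and larger neighborhoods. Only finitely many of them end by any given round. Each vertex outputs its owner from the first one that ends without an alarm at that vertex. By the claim, this output is correct. For $\mathbf m=(\tau_1,\dots,\tau_L)$ no alarm is raised anywhere, which gives the time bound.
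\end{proof}

\begin{lemma}\label{lem:det}
Under the deterministic rule, phase $i$ can be implemented in $O(r_i\cdot\min\{M_i,\log^* n\})$ rounds.
\end{lemma}
\begin{proof}
Suppose that a heavy vertex $v$ is still active after an iteration. By the maximality of the independent set, a center of this iteration lies in $N^{14r_i}(v)$. By Lemma~\ref{lem:light}(i), this can happen at most $B$ times. So it suffices to run exactly $B+1=O(1)$ iterations.

One round of communication in the conflict graph takes $14r_i$ rounds in $G$. It remains to find a maximal independent set of the conflict graph in $O(\min\{M_i,\log^* n\})$ of its rounds. Note that each of its independent sets is a $2r_i$-separated set of heavy vertices.

By Lemma~\ref{lem:charge}, such a set has fewer than $M_i$ elements. Every second vertex of a shortest path forms an independent set, so each connected component of the conflict graph has diameter less than $2M_i$. In $O(M_i)$ rounds, every vertex can therefore learn its component and compute the greedy independent set in the order of the identifiers.

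Alternatively, let $X$ be an independent set within $x\geq1$ hops of a vertex $v$ of the conflict graph. Then $N^{r_i}(X)\subseteq N^{15xr_i}(v)$. By Observation~\ref{obs:packing} and Lemma~\ref{lem:growth}, we get $|X|\leq2(30Kx)^k$. This is a fixed polynomial in $x$, so Theorem~\ref{thm:sw} gives a maximal independent set in $O(\log^* n)$ rounds. We use whichever method is faster.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Under either rule, Lemma~\ref{lem:correct} shows that the output is a sparse partition with radius $s$ and weak diameter at most $14r_1=O(n^{1/k})$.

For the Las Vegas bound, fix $x\geq0$ and put $m_i:=\lceil4B(\ln M_i+i+x)\rceil=O(i+x)$. By Lemma~\ref{lem:iterations}, the probability that $\tau_i>m_i$ for some $i$ is at most $\sum_{i\geq1}e^{-i-x}\leq e^{-x}$. Otherwise, Lemma~\ref{lem:lasvegas} and \eqref{eq:params} bound the number of rounds by
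\[
\sum_{i=1}^L(30m_i+8)r_i=O(n^{1/k})\cdot\sum_{i\geq1}(i+x)K^{-i}=O\bigl((1+x)n^{1/k}\bigr).
\]
Integrating this tail bound gives expectation $O(n^{1/k})$.

For the deterministic bound, Lemma~\ref{lem:det} and \eqref{eq:params} give a total of
\[
O(n^{1/k})\cdot\sum_{i\geq1}\min\bigl\{K^{(k-1)i},\,K^{-i}\log^* n\bigr\}
\]
rounds. Since $k\geq2$, the terms increase geometrically while $K^{ki}\leq\log^* n$, and they decrease geometrically afterwards. Each term is at most $(\log^* n)^{1-1/k}$, so the sum is $O((\log^* n)^{1-1/k})$.
\end{proof}

\section{Approximate Coloring}\label{sect:coloring}

Two short reductions finish the proofs. The first is a discrete version of the classical passage from covers of bounded multiplicity to colored covers in dimension theory. The second is the \emph{hiding trick} of Coiteux-Roy et al.~\cite{CDG24}, written so that all clusters act at the same time. We include both proofs for completeness.

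\subsection{The Algorithm}

\subsubsection{From a Sparse Partition to a Network Decomposition}

Start from a $(k,D)$ sparse partition with radius $s=kd$. For $0\leq j\leq k$, let $\mathcal C_j(v)$ be the set of clusters that meet $N^{jd}(v)$. These $k+1$ sets are nested, and their sizes are between $1$ and $k$. So there is a smallest index $j(v)<k$ with $\mathcal C_{j(v)}(v)=\mathcal C_{j(v)+1}(v)$. Call this set the \emph{signature} $\sigma(v)$ of $v$.

The new clusters are the sets of vertices with the same signature. The cluster with signature $\sigma$ gets color $|\sigma|$.

\subsubsection{From a Network Decomposition to a Coloring}

Start from an $(\alpha,D)$ network decomposition with separation $3$. For each cluster $C$, let $\varphi_C$ be a proper coloring of $G[N^1(C)]$ that uses the colors $0,1,2,\dots$ and as few of them as possible. Among these colorings we take the lexicographically first one, with the vertices ordered by identifier. Every vertex of $N^1(C)$ can compute $\varphi_C$ in $O(D+1)$ rounds.

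A vertex $v$ considers all clusters $C$ with $v\in N^1(C)$ and $\varphi_C(v)\neq0$. If there is none, it outputs $0$. Otherwise it picks one and outputs $\alpha(\varphi_C(v)-1)+a$, where $a\in\{1,\dots,\alpha\}$ is the color of $C$ in the decomposition.

\subsection{Analysis}

\begin{lemma}\label{lem:tond}
The first reduction takes $O(s)$ rounds and produces a $(k,D+2s)$ network decomposition with separation $d$.
\end{lemma}
\begin{proof}
The signature of $v$ is determined by the clusters of the vertices in $N^s(v)$. Two vertices with the same signature are both within distance $s$ of one old cluster, so their distance is at most $D+2s$.

Suppose that $\dist(u,v)\leq d$ and $|\sigma(u)|=|\sigma(v)|$, and assume $j(u)\leq j(v)$. Then
\[
\sigma(u)=\mathcal C_{j(u)}(u)\subseteq\mathcal C_{j(u)+1}(v)\subseteq\mathcal C_{j(v)+1}(v)=\sigma(v).
\]
The two signatures have the same size, so they are equal. Hence $u$ and $v$ are in the same new cluster.
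\end{proof}

\begin{lemma}\label{lem:hide}
The second reduction produces a proper coloring with colors in $\{0,1,\dots,\alpha(\chi(G)-1)\}$.
\end{lemma}
\begin{proof}
The range of the output follows from $\varphi_C(v)\leq\chi(G)-1$. Suppose that adjacent vertices $u$ and $v$ output the same color.

If this color is $0$, let $C$ be the cluster that contains $u$. Both vertices are in $N^1(C)$, so $\varphi_C(u)=\varphi_C(v)=0$. This contradicts the properness of $\varphi_C$.

Otherwise, let $C$ and $C'$ be the clusters picked by $u$ and $v$. A nonzero output determines both the color of the picked cluster and the value of its coloring. So $C$ and $C'$ have the same color, and $\varphi_C(u)=\varphi_{C'}(v)$. The distance between $C$ and $C'$ is at most $3$, which forces $C=C'$. This again contradicts the properness of $\varphi_C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:nd} and~\ref{thm:coloring}]
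Theorem~\ref{thm:nd} follows from Theorem~\ref{thm:partition} with $s=kd$ and Lemma~\ref{lem:tond}. Theorem~\ref{thm:coloring} follows by taking $k=\alpha$ and $d=3$ and applying Lemma~\ref{lem:hide}.

Together, the two reductions read only a neighborhood of radius $O(n^{1/k})$ around each vertex. In the Las Vegas algorithm, a vertex waits until it has learned the owners of all vertices in this neighborhood. This adds $O(n^{1/k})$ rounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
We have $\alpha(\chi-1)+1\leq c$, so the Las Vegas algorithm of Theorem~\ref{thm:coloring} finds a $c$-coloring in $O(n^{1/\alpha})$ expected rounds. Stop it at the time given by the tail bound for $x=\ln(1/(1-p))$. This yields an $O(n^{1/\alpha})$-round algorithm with success probability at least $p$, which can also be run in the two stronger models.

For the lower bound, apply Theorem~\ref{thm:lower} with $\eps=p/3$. A Las Vegas algorithm with expected round complexity $T$ finishes within $2T$ rounds with probability at least $1/2$, so $T=\Omega(n^{1/\alpha})$ as well.
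\end{proof}

The diameter in Theorem~\ref{thm:nd} is optimal for $d\geq3$. For every $r$, Bogdanov~\cite{Bog13} constructs a graph with $O(r^k)$ vertices and chromatic number at least $2k+3$ in which all balls of radius $r$ are $3$-colorable. If this graph had a $(k,r-1)$ network decomposition with separation $3$, then every $\varphi_C$ would use at most three colors, and the proof of Lemma~\ref{lem:hide} would color the graph with $2k+1$ colors.

\section{Conclusions and Open Questions}\label{sect:conclusion}

We have shown that $c$-coloring $\chi$-chromatic graphs with constant error probability takes $\Theta(n^{1/\alpha})$ rounds, for classical and quantum algorithms alike.

The main remaining question is whether $O(n^{1/\alpha})$ rounds suffice deterministically. Our extra factor $(\log^* n)^{1-1/\alpha}$ comes only from the choice of centers. On a long chain of heavy balls, this choice resembles the maximal independent set problem on a path, to which Linial's lower bound~\cite{Lin92} applies. This suggests that a faster algorithm must avoid well-separated centers, but it is not a lower bound for coloring. A lower bound of $\omega(\sqrt n)$ for deterministically $3$-coloring bipartite graphs would also be interesting.

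We have treated $k$ as a constant, and our hidden constants grow at least exponentially with it. Can a $(k,O(kn^{1/k}))$ network decomposition be computed in $O(kn^{1/k})$ expected rounds for all $k\leq\log n$? Finally, our centers collect entire neighborhoods in order to weigh their shells. We do not know whether the bounds of Theorem~\ref{thm:nd} hold in the $\CONGEST$ model, where messages have $O(\log n)$ bits.

\end{document}
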